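\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\sm}{\mathsf m}

\title{Tree decay of cumulants in Riesz gases beyond the critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider chaotic states of particles with repulsive interaction $|x|^{-s}$ in a bounded domain of $\R^d$, when activity and coupling are rescaled together. Rossi, Simonella and Vuoksenmaa bounded their cumulants pointwise in the regimes where the Mayer expansion converges. For $0<s<d$ we prove a stronger bound, at all orders, in every regime and at every temperature and density. Beyond the critical line we assume that the support of the density has no thin points. For $d\ge2$ and $s>1$, a counterexample shows that such an assumption is needed. It also shows that for $s\ge d\ge2$ and general densities the known critical line is optimal.
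\end{abstract}

\maketitle

\section{Introduction}

Kinetic equations are derived from particle systems whose initial state is nearly factorized. The defect of factorization is measured by the cumulants, or truncated correlation functions. They are usually estimated by the Mayer expansion, which converges only if each particle interacts weakly with all the others taken together. This paper is about their behaviour when that condition fails.

We study the \emph{maximally chaotic states} with Riesz interaction. These are the grand canonical measures with densities
\begin{equation}\label{eq:state}
W_n^\eps(\vc z_n)\propto\mu^nf^{\otimes n}(\vc z_n)\exp\Big\{-\lambda\sum_{i<l}|x_i-x_l|^{-s}\Big\},\qquad \mu=\eps^{-d-\delta},\quad\lambda=\beta\eps^{\alpha+s}.
\end{equation}
Here $z_i=(x_i,v_i)$, $f$ is a one-particle density, and $\alpha\ge0$, $\delta>-d$ fix the scaling as $\eps\to0$. Let $\eta$ be the Mayer function. Rossi, Simonella and Vuoksenmaa \cite{RSV} proved that the cumulants satisfy
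\begin{equation}\label{eq:RSV}
|\rho_j^{\eps,c}(\vc z_j)|\le(C\mu f)^{\otimes j}(\vc z_j)\,j^{j-2}\max_{T\in\mathcal T_j}\prod_{\{i,l\}\in E(T)}|\eta(x_i,x_l)|,
\end{equation}
where $\mathcal T_j$ is the set of trees on $j$ labelled vertices. Their result holds below a \emph{critical line} in the $(\alpha,\delta)$ plane, and on that line if $s\ne d$ and the density is small. It improves the Boltzmann--Grad estimate of \cite{SW}. Such tree bounds, known as strong cluster properties, go back to \cite{DIS,DS,MP} for integrable potentials; see also \cite{DRS}.

For $s<d$ the critical line is the mean-field scaling. In that scaling, integrated correlation estimates at high temperature are given in \cite{DJ}. Partition function bounds at all temperatures, with consequences for entropy and fluctuations, are proved in \cite{DGR,WZ}; those of \cite{DGR} hold exactly for $s<d/2$. For rapidly decaying repulsive potentials, analyticity beyond the Mayer radius is derived from spectral gaps in \cite{GJ}. We know of no earlier pointwise bound of all orders for Riesz interactions outside the convergence region of the Mayer series.

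Our main result, Theorem~\ref{thm:main}, removes the restrictions on the scaling and on the size of the density for every $0<s<d$. This includes the Coulomb potential in $d\ge3$. Beyond the critical line it requires a mild geometric condition on the support of $f$. It also replaces $j^{j-2}\max_T$ by the smaller quantity $\sum_T$. Theorem~\ref{thm:counter} shows that the unrestricted statement, for all $f$ and all scalings, is false.

We treat the short-range part of the potential by a Mayer expansion and the long-range part by a Gaussian integral, shifted to the mean field. This strategy comes from the work of Brydges and Federbush \cite{BF} and Kennedy \cite{Ken} on Coulomb systems. Here the Gaussian integral is finite dimensional, and we show that it does not vanish under complex perturbations, with polynomial dependence on the dimension. This controls all orders at once. A potential-theoretic argument shows that the mean field cancels the excess activity. The sum over trees uses the nearest-neighbour rewiring of \cite[Section 4]{RSV}, which we apply to generating functions.

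Section~\ref{sec:setup} contains the statements and Section~\ref{sec:proofs} their proofs. Two estimates of independent interest, on sums over trees and on complex Laplace integrals, are proved in Sections~\ref{sec:trees} and~\ref{sec:laplace}.

\section{Set-up and main results}\label{sec:setup}

Let $\Lambda\subset\R^d$ be a bounded domain and $s,\beta>0$. Let $f$ be a continuous probability density on $\Lambda\times\R^d$. We set $\rho(x)=\int f(x,v)\rmd v$ and assume $\bar\rho:=\sup\rho<\infty$. We write
\[
g(x,y)=|x-y|^{-s},\qquad k(x,y)=|\eta(x,y)|=1-\rme^{-\lambda g(x,y)},\qquad [j]=\{1,\dots,j\}.
\]
For a pair potential $V\colon\Lambda^2\to[0,\infty]$, an activity $\zeta\in L^1(\Lambda;\C)$ and points $\vc x_S=(x_i)_{i\in S}$, let
\[
Z_V(\zeta;\vc x_S)=\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}\rme^{-\lambda H_V(\vc x_S,\vc y_n)}\zeta^{\otimes n}(\vc y_n)\rmd\vc y_n,\qquad Z_V(\zeta)=Z_V(\zeta;\emptyset),
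\]
where $H_V$ is the sum of $V$ over all unordered pairs of its arguments.

\begin{definition}[Cumulants]
The correlation functions of \eqref{eq:state} are $\rho_j^\eps=(\mu f)^{\otimes j}Z_g(\mu\rho;\vc x_j)/Z_g(\mu\rho)$. The cumulants are $\rho_j^{\eps,c}=(\mu f)^{\otimes j}u(\vc x_j)$, where $u$ is defined recursively by
\begin{equation}\label{eq:defu}
\frac{Z_g(\mu\rho;\vc x_S)}{Z_g(\mu\rho)}=\sum_{\pi\vdash S}\prod_{B\in\pi}u(\vc x_B),
\end{equation}
and $\pi\vdash S$ means that $\pi$ is a partition of $S$.
\end{definition}

Since the potential is repulsive, $\rho_1^\eps\le\mu f$. The critical line of \cite{RSV} is $p=0$, where
\[
p=\alpha+s-d-\delta\quad\text{if }s\le d,\qquad p=\frac ds\alpha-\delta\quad\text{if }s\ge d.
\]
Our estimates are expressed through the sum over trees
\[
\tau(\vc x_j)=\sum_{T\in\mathcal T_j}\prod_{\{i,l\}\in E(T)}k(x_i,x_l),\qquad\tau(x_1)=1.
\]
By Cayley's formula, the bound
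\begin{equation}\label{eq:TB}
|\rho_j^{\eps,c}(\vc z_j)|\le(C\mu f)^{\otimes j}(\vc z_j)\,\tau(\vc x_j)\qquad\text{for all }j\ge1\text{ and all }\vc z_j
\end{equation}
implies \eqref{eq:RSV}.

\begin{definition}[Thick densities]
Let $P=\{\rho>0\}$. We call $\rho$ \emph{thick} if
\[
\limsup_{t\to0}t^{-d}|P\cap B(x,t)|>0\qquad\text{for every }x\in\overline P.
\]
\end{definition}

For example, $\rho$ is thick whenever $P$ is a Lipschitz domain, however fast $\rho$ vanishes at $\partial P$.

\begin{theorem}[Pointwise estimates]\label{thm:main}
Let $\alpha\ge0$ and $\delta>-d$.
\begin{enumerate}
\item Let $s>0$ and $q:=\mu\sup_x\int k(x,y)\rho(y)\rmd y\le2^{-s-2}\rme^{-2}$. Then \eqref{eq:TB} holds with $C=6\cdot4^s\rme$. The hypothesis is satisfied for small $\eps$ if $p>0$, and for small $\bar\rho$ if $p=0$ and $s\ne d$.
\item Let $0<s<d$ and $p\ge0$, with $\beta$ and $\bar\rho$ arbitrary. There are $C,\eps_0>0$ such that
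\[
|\rho_j^{\eps,c}(\vc z_j)|\le C^j(\rho_1^\eps)^{\otimes j}(\vc z_j)\,\tau(\vc x_j)
\]
for all $\eps<\eps_0$, $j\ge1$ and $\vc z_j$.
\item Let $0<s<d$ and $p<0$, and let $\rho$ be thick. For every $\kappa>0$ there is $\eps_0>0$ such that
\[
|\rho_j^{\eps,c}(\vc z_j)|\le\eps^{-\kappa j}(\rho_1^\eps)^{\otimes j}(\vc z_j)\,\tau(\vc x_j),\qquad\rho_1^\eps\le\eps^{|p|-\kappa}\mu f
\]
for all $\eps<\eps_0$, $j\ge1$ and $\vc z_j$. The mean number of particles is of order $\lambda^{-1}\log(1/\eps)$.
\end{enumerate}
In particular, if $0<s<d$ and $\rho$ is thick, then \eqref{eq:TB} and \eqref{eq:RSV} hold for small $\eps$ in every scaling regime.
\end{theorem}

\begin{theorem}[Failure for general densities]\label{thm:counter}
Let $d\ge2$, $s>1$, $\beta>0$, $\alpha\ge0$ and $\delta>d\alpha/s$, and let $\Lambda$ be the unit ball. There exist a continuous probability density $f$ with $\bar\rho<\infty$, a constant $c>0$, a sequence $\eps_m\to0$ and points $z_m,z_m'$ in $\{f>0\}$ such that, at $\eps=\eps_m$,
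\[
|\rho_2^{\eps,c}(z_m,z_m')|\ge\eps^{-c}\mu^2f(z_m)f(z_m')\,|\eta(x_m,x_m')|.
\]
\end{theorem}

\begin{remark}
(i) The function $\tau$ in \eqref{eq:TB} is optimal up to the factor $C^j$. If $p>0$, the terms with $n\ge1$ in \eqref{eq:mayer} below contribute $O(q)\,\tau$ for fixed $j$. At fixed distinct points the term $n=0$ equals $(-1)^{j-1}(1+o(1))\tau$.

(ii) The gain over \eqref{eq:RSV} can be the whole factor $j^{j-2}$. If $s>d$ and the points fill a cubic grid of mesh at least $\lambda^{1/s}$, then $\tau\le\prod_{i\ge2}\sum_{l\ne i}k(x_i,x_l)\le C^j\max_T\prod k$.
\end{remark}

\subsection{Comments on the scaling regimes}
For $s\ge d\ge2$, Theorem~\ref{thm:counter} applies whenever $p<0$. So the critical line of \cite{RSV} is the exact threshold for \eqref{eq:RSV} to hold for all $f$. For $1<s<d$, the theorem shows that thickness cannot be dropped from part (3).

For $s<d$, the critical line is not a threshold for thick densities. Consider the kinetic line $\delta=(d-1)\alpha/s-1$ discussed in \cite{RSV}. For $s=d-1$ it coincides with the critical line, and part (2) removes the smallness condition. For $s<d-1$ it lies beyond the critical line and is covered by part (3). In that region, however, the mean number of particles is much smaller than $\mu$, so $f$ is no longer the limit of $\rho_1^\eps/\mu$.

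Some cases remain open. For $s<d$ and $p<0$ we do not decide \eqref{eq:TB} for densities that are not thick, outside the range of Theorem~\ref{thm:counter}. For $s\ge d$ we do not treat the critical line beyond part (1), nor thick densities with $p<0$, where phase transitions may occur. We do not know whether the factor $\eps^{-\kappa j}$ in part (3) is needed.

\subsection{$L^1$ theory}
The sum over trees can be integrated directly. This extends the $L^1$ bounds of \cite{RSV}, stated there for $p>0$.

\begin{corollary}\label{cor:L1}
Let $0<s<d$. Assume either $p=0$ and $\kappa=0$, or $p<0$, $\kappa>0$ and $\rho$ thick. Then, for small $\eps$ and all $j\ge1$,
\[
\|\rho_j^{\eps,c}\|_{L^1}\le(C\eps^{-\kappa})^j\,j^{j-2}\lambda^{-1}.
\]
\end{corollary}

\section{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:L1} and Theorem \ref{thm:counter}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
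Step 1 proves part (1). Steps 2--5 prove parts (2) and (3) together.

\medskip
\emph{Step 1: The Mayer expansion.}
Let $K\ge1$. Call $\chi\colon[0,\infty)\to[0,1]$ \emph{$K$-doubling} if it is nonincreasing and $\chi(t/2)\le K\chi(t)$ for all $t$. Define $\tau_\chi$ like $\tau$, with $\chi(|x-y|)$ in place of $k(x,y)$. Put $q_K=(4\rme^2K)^{-1}$ and $C_K=6\rme K^2$. The next estimate is proved in Section~\ref{sec:trees}.

\begin{proposition}[Summation over trees]\label{prop:trees}
Let $\chi$ be $K$-doubling, and let $\nu$ be a measure on $\Lambda$ with $\sup_{x\in\Lambda}\int\chi(|x-y|)\nu(\mathrm dy)\le q_K$. Then for all $j\ge1$ and $\vc x_j\in\Lambda^j$,
\[
\sum_{n\ge0}\frac1{n!}\int\tau_\chi(\vc x_j,\vc y_n)\,\nu^{\otimes n}(\mathrm d\vc y_n)\le C_K^j\,\tau_\chi(\vc x_j).
\]
\end{proposition}

Let $V\ge0$ satisfy $1-\rme^{-\lambda V(x,y)}\le\chi(|x-y|)$. Its Ursell function $\phi_V$ is the sum over connected graphs of the products of $\rme^{-\lambda V}-1$ along the edges. Penrose's tree-graph inequality \cite{Pen,PU} states that $|\phi_V|\le\tau_\chi$. Suppose that $\nu=|\zeta|\rmd y$ satisfies the hypothesis of Proposition~\ref{prop:trees}. Then the series
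\begin{equation}\label{eq:mayer}
\mathcal W(\zeta)=\sum_{n\ge1}\frac1{n!}\int\phi_V(\vc y_n)\zeta^{\otimes n}\rmd\vc y_n,\qquad
u_V(\zeta;\vc x_B)=\sum_{n\ge0}\frac1{n!}\int\phi_V(\vc x_B,\vc y_n)\zeta^{\otimes n}\rmd\vc y_n
\end{equation}
converge absolutely, and
\begin{equation}\label{eq:mayerbound}
|\mathcal W(\zeta)|\le C_K\|\zeta\|_{L^1},\qquad|u_V(\zeta;\vc x_B)|\le C_K^{|B|}\tau_\chi(\vc x_B).
\end{equation}
The decomposition of graphs into connected components gives the usual identities
\begin{equation}\label{eq:mayerid}
Z_V(\zeta;\vc x_S)=\rme^{\mathcal W(\zeta)}\sum_{\pi\vdash S}\prod_{B\in\pi}u_V(\zeta;\vc x_B).
\end{equation}

We have $1-\rme^{-Kt}\le K(1-\rme^{-t})$ for $K\ge1$, so $\chi(t)=1-\exp(-\lambda t^{-s})$ is $2^s$-doubling. Taking $V=g$ and $\zeta=\mu\rho$ proves the bound in part (1). Its last assertion follows from $q\le C\bar\rho\,\eps^p$, which holds with an extra factor $\log(1/\eps)$ if $s=d$.

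\medskip
\emph{Step 2: Splitting the potential.}
From now on $0<s<d$ and $\eps\le1$. Let $r\in(0,1)$ be a length, chosen in Step 3, with $\lambda r^{-s}\le1$. Take a measurable map $x\mapsto\bar x$ from $\Lambda$ to a set of $D\le Cr^{-d}$ points, such that $|x-\bar x|\le r/2$. Define
\[
G(x,y)=(|\bar x-\bar y|+r)^{-s},\qquad V=g-G.
\]
The function $(|x|+r)^{-s}$ is a positive mixture of the positive definite functions $\rme^{-t|x|}$. Hence
\[
G(x,y)=h(x)\cdot h(y),\qquad h\colon\Lambda\to\R^D,\qquad|h(x)|^2=r^{-s}.
\]
By the triangle inequality,
\begin{equation}\label{eq:G}
(|x-y|+2r)^{-s}\le G(x,y)\le g(x,y).
\end{equation}
Therefore $0\le V(x,y)\le g(x,y)\min(1,2sr/|x-y|)$, and Step 1 applies to $V$ with
\[
\chi(t)=1-\exp\{-\lambda t^{-s}\min(1,2sr/t)\},\qquad K=2^{s+1}.
\]
Note that $\tau_\chi\le\tau$. With $\theta=\frac12\min(1,d-s)$, the inequality $\min(1,t)\le t^\theta$ gives
\begin{equation}\label{eq:chiint}
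\sup_{x\in\Lambda}\int_\Lambda\chi(|x-y|)\rmd y\le C\lambda r^\theta.
\end{equation}

\medskip
\emph{Step 3: The mean field.}
For $b\in\R^D$ set $w_b(x)=\exp\{\lambda r^{-s}/2-b\cdot h(x)\}$. Since $Z_V\ge1$ at positive activities, the smooth function
\[
b\longmapsto\frac{|b|^2}{2\lambda}+\log Z_V(\mu\rho w_b)
\]
has a minimizer. Fix one, and write $w=w_b$ and $\psi=b\cdot h$. Let $\E_V$ be the expectation for the gas with potential $\lambda V$ and activity $\mu\rho w$, and let $\omega$ be its random configuration. Put $A=\lambda\mu=\beta\eps^p$. The one-particle density of this gas, multiplied by $\lambda$, is
\begin{equation}\label{eq:m}
\sm(x)=A\rho(x)w(x)\,\E_V\big[\rme^{-\lambda\sum_{y\in\omega}V(x,y)}\big].
\end{equation}
The gradient vanishes at the minimizer, so
\begin{equation}\label{eq:b}
b=\lambda\,\E_V\sum_{y\in\omega}h(y),\qquad\psi(x)=\int G(x,y)\sm(y)\rmd y\ge0.
\end{equation}
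We have $\rme^{-\psi}\le w\le2\rme^{-\psi}$. Applying Jensen's inequality in \eqref{eq:m} and using $G+V=g$, we obtain
\begin{equation}\label{eq:sandwich}
A\rho\,\rme^{-g*\sm}\le\sm\le2A\rho\,\rme^{-\psi},\qquad(g*\sm)(x):=\int g(x,y)\sm(y)\rmd y.
\end{equation}
No convergence of the Mayer series has been used so far. That will depend on the size of
\[
M:=A\bar\rho\,\sup_Pw.
\]

\begin{lemma}[Cancellation of the excess activity]\label{lem:screen}
Let $p<0$, let $\rho$ be thick, and let $r\to0$ as $\eps\to0$. Put $L=\log A$. Then $\|\sm\|_{L^1}$ is of order $L$, and $\inf_P\psi\ge(1-o(1))L$. In particular $M\le\eps^{-o(1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:G} and \eqref{eq:b}, $\psi\ge c\|\sm\|_1$ on $\Lambda$. Integrate \eqref{eq:sandwich}, using Jensen's inequality and the boundedness of $g*\rho$ for the lower bound. This gives
\[
A\rme^{-C\|\sm\|_1}\le\|\sm\|_1\le2A\rme^{-c\|\sm\|_1}.
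\]
So $\|\sm\|_1$ is of order $L$.

Suppose that $\psi(x_\eps)\le(1-\gamma)L$ along a sequence $\eps\to0$, with $x_\eps\in P$ and $\gamma>0$. After extraction, $x_\eps\to x_*\in\overline P$, and $\sm/L$ converges weakly to a finite measure $\nu_*$ on $\overline\Lambda$. Let $\mathcal V=g*\nu_*$. By \eqref{eq:G},
\[
\int(|x_*-y|+r_0)^{-s}\nu_*(\mathrm dy)\le1-\gamma\qquad\text{for every }r_0>0.
\]
Hence $\mathcal V(x_*)\le1-\gamma$.

The Riesz kernel is the sum of a continuous function and a function of arbitrarily small $L^1$ norm. So $g*\sm/L\to\mathcal V$ in $L^1(\Lambda)$, and almost everywhere along a further subsequence. By \eqref{eq:sandwich},
\[
\int\rho\,L^{-1}\exp\{L(1-g*\sm/L)\}\rmd x\le C.
\]
Fatou's lemma forces $\mathcal V\ge1$ almost everywhere on $P$.

The average of $|g(x,y)-g(x_*,y)|$ over $x\in B(x_*,t)$ is at most $Cg(x_*,y)$, and it tends to zero with $t$ if $y\ne x_*$. Since $\mathcal V(x_*)<\infty$, dominated convergence shows that the average of $|\mathcal V-\mathcal V(x_*)|$ over $B(x_*,t)$ tends to zero. But $|\mathcal V-\mathcal V(x_*)|\ge\gamma$ almost everywhere on $P$, which contradicts thickness.
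\end{proof}

We now choose $r$.
\begin{itemize}
\item If $p\ge0$, then $M\le2\beta\bar\rho$. We take for $r$ a small constant, independent of $\eps$.
\item If $p<0$, we take $r=\eps^{\kappa'}$ with $0<80d\kappa'<\min(\kappa,\alpha+s)$. Then $Mr^\theta\to0$ by Lemma~\ref{lem:screen}.
\end{itemize}
In both cases, for small $\eps$, we have $\lambda r^{-s}\le1$ and $M\le Cr^{-\theta}$, and \eqref{eq:chiint} gives
\begin{equation}\label{eq:small}
\rme\,\sup_{x\in\Lambda}\int\chi(|x-y|)\,\mu\rho(y)w(y)\rmd y\le CMr^\theta\le q_K.
\end{equation}
Set $R=C_0r^{-d}$, with $C_0$ a large constant. For small $\eps$ we have $\lambda\le R^{-80}$.

\medskip
\emph{Step 4: Gaussian representation.}
For any points $y_1,\dots,y_N$, put $\mathsf h=\sum_lh(y_l)$. Then $H_G=\frac12(|\mathsf h|^2-Nr^{-s})$. Completing the square gives
\[
\rme^{-\lambda H_G}=\rme^{|b|^2/2\lambda}\prod_lw(y_l)\int_{\R^D}\rme^{-|\xi|^2/2\lambda+\rmi\xi\cdot(\mathsf h-b/\lambda)}\frac{\mathrm d\xi}{(2\pi\lambda)^{D/2}}.
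\]
With $\zeta_\xi=\mu\rho w\,\rme^{\rmi\xi\cdot h}$, Fubini's theorem yields
\begin{equation}\label{eq:HS}
Z_g(\mu\rho;\vc x_S)=\frac{\rme^{|b|^2/2\lambda}}{(2\pi\lambda)^{D/2}}\int_{\R^D}\rme^{-(|\xi|^2/2+\rmi b\cdot\xi)/\lambda}\prod_{i\in S}\big(w(x_i)\rme^{\rmi\xi\cdot h(x_i)}\big)Z_V(\zeta_\xi;\vc x_S)\rmd\xi.
\end{equation}

Let $\mathcal S=\{\xi\in\C^D:|\operatorname{Im}\xi|<1/R\}$, and let $\|\cdot\|$ be the supremum norm on $\mathcal S$. On this strip $|\rme^{\rmi\xi\cdot h}|\le\rme$, so by \eqref{eq:small} Step 1 applies to $\zeta_\xi$. The functions
\[
F(\xi)=\lambda\big(\mathcal W(\zeta_\xi)-\mathcal W(\zeta_0)\big),\qquad U_B(\xi)=u_V(\zeta_\xi;\vc x_B)\prod_{i\in B}\rme^{\rmi\xi\cdot h(x_i)}
\]
are therefore holomorphic on $\mathcal S$. By \eqref{eq:mayerbound},
\begin{equation}\label{eq:norms}
\|F\|\le CM\le R,\qquad\|U_B\|\le(\rme C_K)^{|B|}\tau(\vc x_B).
\end{equation}
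Moreover, $\rme^{F/\lambda}$ is the characteristic function of $\sum_{y\in\omega}h(y)$ under $\E_V$. Thus $\operatorname{Re}F\le0$ on $\R^D$, and $-\nabla^2F(0)$ is $\lambda$ times a covariance matrix. By \eqref{eq:b}, $\nabla F(0)=\rmi b$. These are the hypotheses of the following result, proved in Section~\ref{sec:laplace}.

\begin{proposition}[Complex Laplace integrals]\label{prop:laplace}
Let $R\ge216$, $D\le R$ and $0<\lambda\le R^{-80}$. Let $F$ be holomorphic on $\mathcal S$, with $\|F\|\le R$, $F(0)=0$ and $\operatorname{Re}F\le0$ on $\R^D$. Suppose that $\nabla F(0)=\rmi b$ with $b\in\R^D$, and that $\Sigma=-\nabla^2F(0)$ is real and positive semidefinite. Then the complex measure
\[
\exp\{\lambda^{-1}(F(\xi)-\rmi b\cdot\xi-|\xi|^2/2)\}\rmd\xi
\]
on $\R^D$ has nonzero total mass. Write $\langle\cdot\rangle$ for its normalized average and $\langle U_1;\dots;U_n\rangle$ for the joint cumulants. For all bounded holomorphic functions $U,U_1,\dots,U_n$ on $\mathcal S$,
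\[
|\langle U\rangle-U(0)|\le\frac{\|U\|}R,\qquad|\langle U_1;\dots;U_n\rangle|\le n!\,\lambda^{n-1}R^{36n}\prod_{l=1}^n\|U_l\|.
\]
\end{proposition}

\emph{Step 5: Conclusion.}
By \eqref{eq:mayerid} and \eqref{eq:HS},
\[
\frac{Z_g(\mu\rho;\vc x_S)}{Z_g(\mu\rho)}=\prod_{i\in S}w(x_i)\sum_{\pi\vdash S}\Big\langle\prod_{B\in\pi}U_B\Big\rangle.
\]
Expand each moment in joint cumulants, and group the terms by the unions of the blocks that enter the same cumulant. Comparison with \eqref{eq:defu} gives
\begin{equation}\label{eq:total}
u(\vc x_j)=\prod_{i=1}^jw(x_i)\sum_{\{B_1,\dots,B_n\}\vdash[j]}\langle U_{B_1};\dots;U_{B_n}\rangle.
\end{equation}
Proposition~\ref{prop:laplace} and \eqref{eq:norms} bound the sum by
\[
(\rme C_KR^{36})^j\sum_{\pi\vdash[j]}|\pi|!\,\lambda^{|\pi|-1}\prod_{B\in\pi}\tau(\vc x_B).
\]

Since $\Lambda$ is bounded, $k\ge c\lambda$ on $\Lambda^2$ for some $c\in(0,1]$. Choose a tree in each block of $\pi$, and join the smallest labels of the blocks by a path. There are at least $|\pi|!/2$ such paths, each of weight at least $(c\lambda)^{|\pi|-1}$. The result is a tree on $[j]$. Each tree arises at most $2^{j-1}$ times, because all the choices are determined by the set of path edges. The last sum is thus at most $(2/c)^j\tau(\vc x_j)$, and
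\begin{equation}\label{eq:final}
|u(\vc x_j)|\le(CR^{36})^j\,\tau(\vc x_j)\prod_{i=1}^jw(x_i).
\end{equation}

For a single point, $U_{\{1\}}(0)$ is the expectation in \eqref{eq:m}. It lies in $[1/2,1]$, by \eqref{eq:small} and the inequality $\prod(1-a_l)\ge1-\sum a_l$. Taking $C_0\ge4\rme C_K$, we deduce from \eqref{eq:total} and Proposition~\ref{prop:laplace} that $w/4\le u(x)\le2w$. Equivalently,
\begin{equation}\label{eq:rho1}
\tfrac14\mu fw\le\rho_1^\eps\le2\mu fw.
\end{equation}
If $p\ge0$, then $R$ is a constant, and \eqref{eq:final} and \eqref{eq:rho1} prove part (2).

If $p<0$, then $4CR^{36}\le\eps^{-\kappa}$ for small $\eps$, which gives the first bound of part (3). The second follows from \eqref{eq:rho1} and Lemma~\ref{lem:screen}, since $f(x,\cdot)=0$ for $x\notin P$. Finally, \eqref{eq:m} and \eqref{eq:rho1} show that $\int\rho_1^\eps$ is comparable to $\|\sm\|_1/\lambda$, which is of order $L/\lambda$.
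\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L1}]
Apply Theorem~\ref{thm:main} with $\kappa/2$. We have $\int\rho_1^\eps\rmd v\le C\eps^{-\kappa/2}\lambda^{-1}$ and $\int k(x,y)\rmd y\le C\lambda$. Integrate each of the $j^{j-2}$ trees, starting from its leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We take $f$ equal to $\rho$ times a Maxwellian. The density $\rho$ will be concentrated on a sequence of tiny ladders. At $\eps=\eps_m$, the $m$th ladder behaves like an ordered antiferromagnetic spin chain.

Let $\Psi(x)=\lambda\sum_{y\in\omega}g(x,y)$ be the potential created by the random configuration $\omega$ of the state \eqref{eq:state}. By \eqref{eq:defu},
\begin{equation}\label{eq:cov}
\big|u(x,x')-\operatorname{Cov}(\rme^{-\Psi(x)},\rme^{-\Psi(x')})\big|\le k(x,x').
\end{equation}

\emph{Step 1: Construction.}
For $\vartheta>0$ and $l\ge1$, put $\gamma_l=l^{-s}-(l^2+\vartheta^2)^{-s/2}$. This sequence is strictly decreasing, $\gamma_l\le\frac s2\vartheta^2l^{-s-2}$, and $\gamma_1\sim\frac s2\vartheta^2$ as $\vartheta\to0$. Let $H=3+2\sum_{l\ge1}l^{-s}$. Since $\sum_{l\ge2}l^{-s-1}<1$, we can fix $\vartheta$ so small that
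\[
\gamma:=\gamma_1-\sum_{l\ge2}l\gamma_l\in(0,1),\qquad(2\vartheta)^{-s}\ge2H+1.
\]
Fix an integer $\ell$ with $\sum_{l\ge\ell}l^{-s}\le\gamma/50$. Fix $\kappa\in(0,1/2)$ with $\kappa(H+d)<\delta-d\alpha/s$. Define
\[
J=\kappa\log(1/\eps),\qquad a=(\lambda/J)^{1/s},
\]
and let $n$ be the smallest odd integer above $\rme^{\gamma J/4}$. Then $naJ\to0$ as $\eps\to0$.

Let $e_1,e_2$ be the first two coordinate vectors. Let $B_m$ be the ball of centre $2^{-m}e_1$ and radius $\theta_04^{-m}$, where $\theta_0\le1/8$ is fixed in Step 2. Call a density \emph{symmetric} if it is invariant under the reflection of the second coordinate. Start from a symmetric continuous probability density $\rho^{(1)}$ supported in $B_1$.

Suppose that such a density $\rho^{(m-1)}$, supported in $B_1\cup\dots\cup B_{m-1}$, has been built. In what follows $m$ is fixed and $\eps$ is small. Put
\[
y_i^\pm=2^{-m}e_1+a\big(ie_1\pm\tfrac\vartheta2e_2\big),\qquad i\in\mathbb Z.
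\]
Let $\varrho$ be the sum of $2n$ copies of a fixed radial bump, rescaled to radius $a/n$ and mass $\rme^{HJ}/\mu$, and centred at the points $y_i^\pm$ with $1\le i\le n$. We call the two bumps with index $i$ the $i$th \emph{rung}. The ladder lies in $B_m$, and by the choice of $\kappa$,
\[
\|\varrho\|_\infty\le\frac{C\rme^{HJ}n^d}{\mu a^d}\longrightarrow0.
\]
We study the state with spatial density $\tilde\rho=(1-\int\varrho)\rho^{(m-1)}+\varrho$.

\emph{Step 2: One particle on each rung.}
By repulsion, the $N$-point correlation function of the positions is at most $(\mu\tilde\rho)^{\otimes N}\rme^{-\lambda H_g}$. Let $m'<m$, and let $R'$ be the diameter of $B_{m'}$. The probability that $B_{m'}$ contains at least $N$ particles is at most
\[
\mu^N\exp\{-\lambda R'^{-s}N(N-1)/2\}.
\]
For $N=\lceil1+4R'^s\lambda^{-1}\log\mu\rceil$ this is at most $\mu^{-1}\le\rme^{-J}$. The distance from $B_{m'}$ to $B_m$ is at least $2^{-m'-2}$. So, except with probability $m\rme^{-J}$, the particles outside $B_m$ create in $B_m$ a potential $\Psi_{\rm out}\le5(8\theta_0)^s\log\mu$. We fix $\theta_0$, independently of $m$, so that this gives
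\begin{equation}\label{eq:out}
\Psi_{\rm out}\le\gamma J/50\quad\text{in }B_m.
\end{equation}
When \eqref{eq:out} holds, we also have $|\nabla\Psi_{\rm out}|\le C_mJ$ in $B_m$.

Two particles on the same rung have energy at least $(2\vartheta)^{-s}J$. Some rung therefore holds two particles with probability at most $2n\rme^{2HJ-(2\vartheta)^{-s}J}\le2n\rme^{-J}$.

Now condition on the particles outside rung $i$. If \eqref{eq:out} holds and no other rung holds two particles, their potential on rung $i$ is at most $(H-1)J$. The rung is then empty with conditional probability at most $\rme^{-J}$.

Let $\mathcal E$ be the event that \eqref{eq:out} holds and each rung holds exactly one particle. We have shown that $\Pp(\mathcal E^c)\le(m+3n)\rme^{-J}$.

\emph{Step 3: Order along the ladder.}
On $\mathcal E$, let $\sigma_i=\pm$ indicate the occupied bump of rung $i$. The energy between rungs $i$ and $i+l$ is
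\[
Jl^{-s}-J\gamma_l\mathbf 1_{\{\sigma_i\ne\sigma_{i+l}\}}+O(Jl^{-s-1}/n).
\]
We use a Peierls argument. Reflecting the particles on rungs $i+1,\dots,n$ is an involution that preserves $\mathcal E$ and the Poisson reference measure. It changes the energy of at most $l$ pairs of rungs at distance $l$. It changes the interaction with the outside particles by $O(naJ)$. If $\sigma_i=\sigma_{i+1}$, it therefore lowers the total energy by at least $\gamma J-o(J)$. Hence $\Pp(\mathcal E,\sigma_i=\sigma_{i+1})\le\rme^{-\gamma J/2}$.

Let $\mathcal A$ be the event that $\mathcal E$ holds and the spins alternate. Then $\Pp(\mathcal A^c)\le6\rme^{-\gamma J/4}$.

\emph{Step 4: The two ends are correlated.}
Consider the four points $x^\pm=y^\pm_{1-\ell}$ and $x'^\pm=y^\pm_{n+\ell}$. On $\mathcal A$ we have $\Psi\le\gamma J/20$ at each of them, and
\[
\Psi(x^+)-\Psi(x^-)=\sigma_1J(\gamma_\ell-\gamma_{\ell+1}+\gamma_{\ell+2}-\cdots)+o(J).
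\]
The alternating sum is at least $\gamma_\ell-\gamma_{\ell+1}>0$. The same formula holds for $x'^\pm$, because $\sigma_n=\sigma_1$. Set
\[
\Delta=\rme^{-\Psi(x^+)}-\rme^{-\Psi(x^-)},\qquad\Delta'=\rme^{-\Psi(x'^+)}-\rme^{-\Psi(x'^-)}.
\]
Then $\Delta\Delta'\ge\frac14\rme^{-\gamma J/10}$ on $\mathcal A$, and $|\Delta\Delta'|\le1$ always. By symmetry $\E\Delta=0$. Thus
\[
\operatorname{Cov}(\Delta,\Delta')\ge\tfrac15\rme^{-\gamma J/10}.
\]
For one of the four pairs $(x,x')=(x^\pm,x'^\pm)$, the covariance in \eqref{eq:cov} is then at least $\frac1{20}\rme^{-\gamma J/10}$ in modulus. On the other hand, $k(x,x')\le Jn^{-s}\le J\rme^{-\gamma J/4}$. For small $\eps$ we conclude that
\begin{equation}\label{eq:violate}
|u(x,x')|>\rme^{\gamma J/10}k(x,x')=\eps^{-\kappa\gamma/10}k(x,x').
\end{equation}

Fix such an $\eps=\eps_m<1/m$. At fixed $\eps$, the quantity $u(x,x')$ depends continuously on the density in $L^1$. We can therefore add tiny symmetric bumps at the four points, and renormalize, without losing \eqref{eq:violate}. This defines $\rho^{(m)}$.

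At each stage, $\|\rho^{(m)}-\rho^{(m-1)}\|_\infty$ can be made as small as we wish. We choose these norms so small that $\rho^{(m)}$ converges uniformly, and that all the inequalities \eqref{eq:violate}, as well as positivity at the chosen points, persist in the limit.
\end{proof}

\section{Proof of Proposition \ref{prop:trees}: Summation over trees}\label{sec:trees}

Write $\chi(x,y)=\chi(|x-y|)$. If $|y-x|\le|y-x'|$, then $|x-x'|\le2|y-x'|$. This gives the rewiring inequality used in \cite{RSV}:
\begin{equation}\label{eq:rewire}
|y-x|\le|y-x'|\quad\Longrightarrow\quad\chi(y,x')\le K\chi(x,x').
\end{equation}
Distinguishing which of $x,x'$ is closer to $y$, we obtain
\begin{equation}\label{eq:conv}
\int\chi(x,y)\chi(y,x')\nu(\mathrm dy)\le2Kq_K\,\chi(x,x').
\end{equation}

\subsection{Elimination of the free vertices}
We work with polynomials in commuting variables $t_1,\dots,t_j$ subject to $t_i^2=0$. The symbol $\preceq$ denotes inequality of all coefficients. Let $\nu_t=\nu+\sum_it_i\delta_{x_i}$ and
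\[
\mathcal F(x)=\sum_{n\ge0}\frac1{n!}\int\tau_\chi(x,\vc y_n)\,\nu_t^{\otimes n}(\mathrm d\vc y_n).
\]
The quantity to be estimated is the coefficient of $t_1\cdots t_j$ in $t_1\mathcal F(x_1)$.

Root the trees at $x$, and let $\mathcal F_N$ be the contribution of those of height at most $N$. As usual (see \cite{MP,PU}), $\mathcal F_0=1$, $\mathcal F_N$ increases to $\mathcal F$, and
\[
\mathcal F_{N+1}(x)=\exp\int\chi(x,y)\mathcal F_N(y)\,\nu_t(\mathrm dy).
\]
Define polynomials $A_i$ by the system
\begin{equation}\label{eq:A}
A_i=\frac{2\rme\,t_i}{1-KS(x_i)},\qquad S(x):=\sum_{l=1}^j\chi(x,x_l)A_l.
\end{equation}
It is solved by iteration in finitely many steps, and the $A_i$ have nonnegative coefficients and no constant term. We claim that $\mathcal F_N\preceq\rme^{1+S}$ for all $N$. This is clear for $N=0$.

Expand $S(y)^n$. In each term, select a factor whose point $x_i$ is closest to $y$, and apply \eqref{eq:rewire} to the other factors. This gives
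\[
S(y)^n\preceq n\sum_i\chi(y,x_i)A_i(KS(x_i))^{n-1},\qquad\text{so}\qquad\rme^{S(y)}-1\preceq\sum_i\chi(y,x_i)A_i\rme^{KS(x_i)}.
\]
Together with \eqref{eq:conv}, it follows that
\[
\int\chi(x,y)\rme^{1+S(y)}\nu_t(\mathrm dy)\preceq\rme q_K+\sum_i\chi(x,x_i)\Big(2\rme Kq_KA_i\rme^{KS(x_i)}+\rme\,t_i\rme^{S(x_i)}\Big).
\]
As power series in $\sigma$, we have $\rme^\sigma\preceq(1-\sigma)^{-1}$ and $\rme^\sigma(1-\sigma)^{-1}\preceq\rme(1-\sigma)^{-1}$. By \eqref{eq:A} and the value of $q_K$, each of the two terms in parentheses is $\preceq A_i/2$. The right-hand side is thus $\preceq1+S(x)$, which proves the claim by induction. In particular,
\[
t_1\mathcal F(x_1)\preceq\rme\,t_1\rme^{S(x_1)}\preceq A_1.
\]

By \eqref{eq:A}, the coefficient of $t_1\cdots t_j$ in $A_1$ is $(2\rme)^jK^{j-1}\tau_{\rm pl}$. Here $\tau_{\rm pl}$ is the total weight $\prod\chi$ of the \emph{plane} trees on $[j]$ rooted at $1$, that is, of the rooted trees in which the children of each vertex are ordered.

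\subsection{From plane trees to trees}
It remains to prove that $\tau_{\rm pl}\le(3K)^{j-1}\tau_\chi(\vc x_j)$. We use the Cartesian tree construction \cite{Vui}.

Consider a vertex $i$ of a plane tree and its ordered list of children. Select the child closest to $x_i$, breaking ties by label, and keep its edge to $i$ with the mark M. This child splits the list into a left and a right part. In each nonempty part, select the element closest to $x_i$, and attach it to the child just selected, with the mark L or R respectively. Continue recursively inside both parts.

Each edge $\{i,l\}$ is either kept or replaced by an edge $\{l',l\}$ with $|x_i-x_{l'}|\le|x_i-x_l|$. By \eqref{eq:rewire}, a replacement costs at most a factor $K$. Performing the operation for all the original lists of children produces a tree on $[j]$ with marked edges.

The plane tree can be recovered from the marked one. The children of $i$ are its M-child and the vertices reached from that child by descending along L and R edges, read from left to right. Since each tree has $3^{j-1}$ markings, the bound follows. \qed

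\section{Proof of Proposition \ref{prop:laplace}: Complex Laplace integrals}\label{sec:laplace}

Put $Q=R^5$. By Cauchy's estimates, on $\{|\operatorname{Im}\xi|\le1/(2R)\}$ the derivatives of orders $1,2,3$ of a bounded holomorphic function $U$ have multilinear norm at most $216R^3\|U\|\le R^4\|U\|$. Those of $F$ are therefore bounded by $Q$. With the bilinear dot product on $\C^D$, let
\[
F_0(\xi)=F(\xi)-\rmi b\cdot\xi,\qquad\Phi=F_0+U-\tfrac12\xi\cdot\xi,\qquad I(U)=\int_{\R^D}\rme^{\Phi/\lambda}\frac{\mathrm d\xi}{(2\pi\lambda)^{D/2}}.
\]

\subsection{Absence of zeros}
We show that $I(U)\ne0$ whenever $\|U\|\le Q^{-7}$. The critical points of $\Phi$ are the fixed points of
\[
\xi\longmapsto(1+\Sigma)^{-1}\big(\nabla F_0(\xi)+\Sigma\xi+\nabla U(\xi)\big).
\]
We have $\|(1+\Sigma)^{-1}\|\le1$ and $|\nabla F_0(\xi)+\Sigma\xi|\le Q|\xi|^2/2$. So this map sends the ball $\{|\xi|\le2Q^{-6}\}$ of $\C^D$ into itself. By Brouwer's theorem it has a fixed point $\xi_U$ there. We take $\xi_0=0$.

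For $y\in\R^D$, compare the second-order Taylor formulas for $\Phi$ at $\xi_U$ and for $F_0$ at $0$. This gives
\[
\Phi(\xi_U+y)-\Phi(\xi_U)=-\tfrac12|y|^2+F_0(y)+E(y),
\]
where
\[
E(y)=\int_0^1(1-t)\big(\nabla^2F(\xi_U+ty)-\nabla^2F(ty)+\nabla^2U(\xi_U+ty)\big)[y,y]\rmd t.
\]
Hence $|E(y)|\le2Q^{-5}|y|^2$ for all real $y$. The integrand of $I(U)$ has Gaussian decay in the strip, so we may shift the contour to $\xi_U+\R^D$. If $X$ is a standard Gaussian vector in $\R^D$, we get
\[
I(U)=\rme^{\Phi(\xi_U)/\lambda}\,\E Y,\qquad Y=\exp\{\lambda^{-1}(F_0+E)(\sqrt\lambda X)\}.
\]
We compare $Y$ with $Y_0=\rme^{-X\cdot\Sigma X/2}$, whose mean is
\[
J_0=\det(1+\Sigma)^{-1/2}\ge(1+Q)^{-D/2}\ge\rme^{-Q^2}.
\]

On $\{|X|\le Q^2\}$ the exponents of $Y$ and $Y_0$ differ by at most $\sqrt\lambda Q^7+2Q^{-1}\le3/Q$. There we have $|Y-Y_0|\le4Y_0/Q$.

Since $\operatorname{Re}F_0\le0$ on $\R^D$, both $|Y|$ and $Y_0$ are everywhere at most $\rme^{|X|^2/8}$. Moreover,
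\begin{equation}\label{eq:tail}
\E\big[\rme^{|X|^2/8};\,|X|>Q^2\big]\le\rme^{-Q^4/8}\,\E\rme^{|X|^2/4}=\rme^{-Q^4/8}2^{D/2}\le J_0/Q.
\end{equation}
Thus $|\E Y-J_0|\le6J_0/Q\le J_0/2$. This proves that $I(U)\ne0$, and that $|I(0)|\ge J_0/2$.

\subsection{Conclusion}
Let $Y$ now correspond to the zero perturbation, and let $U$ be any bounded holomorphic function. Then
\[
\langle U\rangle-U(0)=I(0)^{-1}\,\E\big[(U(\sqrt\lambda X)-U(0))Y\big].
\]
The region $\{|X|\le Q^2\}$ contributes at most $2\sqrt\lambda Q^3\|U\|J_0$ to the expectation. By \eqref{eq:tail}, its complement contributes at most $2\|U\|J_0/Q$. This proves the first bound.

For the second, we may assume $\|U_l\|=1$ for all $l$. Since $I$ has no zeros for $\|U\|\le Q^{-7}$, the function
\[
\mathcal K(t)=\lambda\log\frac{I(\sum_lt_lU_l)}{I(0)},\qquad\mathcal K(0)=0,
\]
is holomorphic on the convex set $\{t\in\C^n:\sum_l|t_l|<Q^{-7}\}$. On the real contour, $|I(U)|\le\rme^{\|U\|/\lambda}$. Therefore
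\[
\operatorname{Re}\mathcal K\le Q^{-7}+\lambda(Q^2+1)\le1.
\]
The Borel--Carath\'eodory inequality, applied on complex lines through the origin, gives $|\mathcal K|\le2$ for $\sum_l|t_l|\le Q^{-7}/2$. By Cauchy's formula on the polydisc $|t_l|\le Q^{-7}/(2n)$,
\[
|\langle U_1;\dots;U_n\rangle|=\lambda^{n-1}|\partial_{t_1}\cdots\partial_{t_n}\mathcal K(0)|\le2\lambda^{n-1}(2nR^{35})^n\le n!\,\lambda^{n-1}R^{36n}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BF} D.~C. Brydges and P. Federbush, \emph{Debye screening}, Comm. Math. Phys. 73 (1980), 197--246.
\bibitem{DGR} M.~G. Delgadino, R. Gvalani and M. Rosenzweig, \emph{Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime}, arXiv:2609.02743.
\bibitem{DRS} T.~C. Dorlas, A.~L. Rebenko and B. Savoie, \emph{Correlation of clusters: partially truncated correlation functions and their decay}, J. Math. Phys. 61 (2020); arXiv:1811.12342.
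\bibitem{DJ} M. Duerinckx and P.-E. Jabin, \emph{Singular mean-field limits for fluctuations around equilibrium}, arXiv:2605.28979.
\bibitem{DIS} M. Duneau, D. Iagolnitzer and B. Souillard, \emph{Decrease properties of truncated correlation functions and analyticity properties for classical lattices and continuous systems}, Comm. Math. Phys. 31 (1973), 191--208.
\bibitem{DS} M. Duneau and B. Souillard, \emph{Cluster properties of lattice and continuous systems}, Comm. Math. Phys. 47 (1976), 155--166.
\bibitem{GJ} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, \emph{Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps}, arXiv:2606.28009.
\bibitem{Ken} T. Kennedy, \emph{Mean field theory for Coulomb systems}, J. Stat. Phys. 37 (1984), 529--559.
\bibitem{MP} R.~A. Minlos and S.~K. Poghosyan, \emph{Estimates of Ursell functions, group functions, and their derivatives}, Theoret. and Math. Phys. 31 (1977), 408--418.
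\bibitem{Pen} O. Penrose, \emph{Convergence of fugacity expansions for classical systems}, in: Statistical Mechanics: Foundations and Applications, Benjamin, 1967.
\bibitem{PU} S. Poghosyan and D. Ueltschi, \emph{Abstract cluster expansion with applications to statistical mechanical systems}, J. Math. Phys. 50 (2009), 053509.
\bibitem{RSV} S. Rossi, S. Simonella and A. Vuoksenmaa, \emph{Pointwise decay of cumulants and scaling regimes of chaotic states}, arXiv preprint, October 2026.
\bibitem{SW} S. Simonella and R. Winter, \emph{Pointwise decay of truncated correlations in chaotic states at low density}, arXiv:2012.01246.
\bibitem{Vui} J. Vuillemin, \emph{A unifying look at data structures}, Comm. ACM 23 (1980), 229--239.
\bibitem{WZ} Z. Wang and X. Zhao, \emph{Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures}, arXiv:2609.00867.
\end{thebibliography}

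\end{document}
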